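\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Fl}{\mathrm{Fl}}

\title{A spectral theorem for several Hermitian matrices\\ and the chromatic number of noncommutative graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of the spectral theorem survives for $m$ Hermitian $n\times n$ matrices that need not commute. We prove that there is always an orthonormal basis, divided into $m$ classes of nearly equal size, in which all $m$ diagonal blocks of each matrix are themselves diagonal. For generic matrices with $n>(m-1)^2$, fewer than $m$ classes do not suffice. The case $m=2$ says that every complex matrix is unitarily similar to a $2\times 2$ block matrix with two diagonal matrices on its diagonal.

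It follows that the largest chromatic number of a noncommutative graph of dimension $m+1$ is exactly $m$, and that a random quantum graph attains this value almost surely when $n>(m-1)^2$. The bound given by greedy coloring is of order $m\log n$.

The proof evaluates a mod $2$ characteristic number on a space of partly unordered frames. It does not use linearity, and so it also extends Rattray's theorem on orthonormal bases to several functions.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A single Hermitian matrix is diagonal in some orthonormal basis. Several Hermitian matrices have a common such basis only if they commute. One can ask for less: an orthonormal basis whose vectors are colored so that every matrix has a zero entry at each pair of distinct vectors of the same color. One color is enough for one matrix, and $n$ colors are enough for any family of $n\times n$ matrices. How many colors are needed for $m$ matrices?

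This is the basic extremal question for the chromatic number of noncommutative graphs. Duan, Severini and Winter~\cite{DSW} showed that zero-error communication over a quantum channel is governed by a linear space of matrices, which replaces the confusability graph of a classical channel. Paulsen defined the chromatic number of such a space by the colorings just described, and Kim and Mehta~\cite{KM} studied it further. Chirvasitu and Wasilewski~\cite{CW} introduced random noncommutative graphs, and they interpret the dimension of the space, less one, as an average degree. For ordinary graphs, the Hajnal--Szemer\'edi theorem~\cite{HS} gives a coloring with nearly equal classes using one more color than the maximum degree. It is natural to seek a noncommutative counterpart.

The available tools produce one color class at a time. The greedy construction of Knill, Laflamme and Viola~\cite{KLV} finds a class filling at least a fraction $1/(m+1)$ of any given subspace. Repeating it in orthogonal complements gives a coloring with at most $(m+1)\ln n+1$ colors. Topological methods~\cite{BK} can enlarge a single class by a constant factor, but repetition still costs a factor $\log n$. We are not aware of any earlier bound that is independent of $n$, even for two matrices, or of a conjectured value.

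In this paper we show that the answer is $m$. The lower bound is a count of equations and unknowns. For the upper bound we construct all the classes at once, as a zero of a section of a vector bundle. On the flag manifold, where such problems are usually posed, the Euler class of this bundle can vanish. We therefore forget the order of the vectors within each class, and compute modulo $2$ on the quotient. A fixed point formula turns the computation into a sum over set partitions, and a convexity argument shows that only one partition contributes to the relevant coefficient.

Section~\ref{sec:model} formulates the problem. Section~\ref{sec:main} states the results and compares them with earlier work. Sections~\ref{sec:necessary} and~\ref{sec:sufficient} prove the necessary and the sufficient condition. Section~\ref{sec:counting} determines the parity of the number of solutions, and Section~\ref{sec:conclusion} lists what remains open.

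\section{The coloring problem}
\label{sec:model}
Let $\K$ be $\R$ or $\C$, and put $d=\dim_\R\K$. We give $\K^n$ its standard inner product $u^*v$, and we index coordinates and basis vectors by
\[
N=\{0,1,\dots,n-1\}.
\]
When $\K=\R$, Hermitian means symmetric.

Let $A_1,\dots,A_m$ be Hermitian $n\times n$ matrices over $\K$, with $m\geq1$. An \emph{$r$-coloring} consists of an orthonormal basis $(v_a)_{a\in N}$ of $\K^n$ and a partition of $N$ into at most $r$ classes, such that
\begin{equation}\label{e:color}
v_a^*A_jv_c=0,\qquad 1\leq j\leq m,
\end{equation}
whenever $a\neq c$ lie in the same class. Equivalently, $\K^n$ is an orthogonal sum of at most $r$ subspaces, on each of which the compressions of $A_1,\dots,A_m$ commute. We say that a property holds for \emph{generic} data if it fails only on a set of Lebesgue measure zero.

A \emph{noncommutative graph}, also called a quantum graph or operator system, is a linear subspace $\mathcal S\subseteq M_n(\C)$ that contains the identity and is closed under adjoints. If $\dim\mathcal S=m+1$, then $\mathcal S$ has a basis consisting of the identity and Hermitian matrices $A_1,\dots,A_m$. The \emph{chromatic number} $\chi(\mathcal S)$ is the least $r$ for which these matrices have an $r$-coloring. It does not depend on the choice of the $A_j$. For the operator system attached to an ordinary graph, it equals the usual chromatic number~\cite{KM}. The random model $QG(n,m)$ of~\cite{CW} is the span of the identity and $m$ independent matrices from the Gaussian unitary ensemble.

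A channel with Kraus operators $K_i$ has noncommutative graph $\mathcal S=\operatorname{span}\{K_i^*K_j\}$. Condition~\eqref{e:color} then says that the inputs $v_a$ and $v_c$ can be distinguished perfectly at the output~\cite{DSW}. Thus a coloring is a basis of the entire input space that the receiver can decode without error, once it is told the color of the input.

Our aim is to find the least $r$ such that every $m$-tuple of Hermitian matrices, of any size, has an $r$-coloring.

\section{Main results}
\label{sec:main}
Using fewer colors imposes more equations. Our first result says that, for generic matrices, the equations cannot outnumber the unknowns.

\begin{theorem}\label{t:necessary}
For generic Hermitian $n\times n$ matrices $A_1,\dots,A_m$, every $r$-coloring satisfies
\[
r\geq\frac{mn}{n+m-1}.
\]
In particular, $r\geq m$ if $n>(m-1)^2$.
\end{theorem}

Our main result is that $m$ colors suffice. No genericity is required.

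\begin{theorem}\label{t:main}
For any Hermitian $n\times n$ matrices $A_1,\dots,A_m$ over $\K$, there is an orthonormal basis $v_0,\dots,v_{n-1}$ of $\K^n$ such that
\[
v_a^*A_jv_c=0\quad\text{for all $j$, whenever $a\neq c$ and $a\equiv c\pmod m$.}
\]
\end{theorem}

For $m=1$ this is the spectral theorem. The class sizes differ by at most one, as in the Hajnal--Szemer\'edi theorem. Since the Gaussian unitary ensemble has a density, Theorems~\ref{t:necessary} and~\ref{t:main} give the following.

\begin{corollary}[Chromatic number]\label{c:chromatic}
Let $1\leq m\leq n^2-1$. Every noncommutative graph $\mathcal S\subseteq M_n(\C)$ of dimension $m+1$ satisfies $\chi(\mathcal S)\leq m$. If $\mathcal S$ is drawn from $QG(n,m)$, then almost surely
\[
\frac{mn}{n+m-1}\leq\chi(\mathcal S)\leq\min(m,n).
\]
Hence $\chi(\mathcal S)=m$ almost surely if $n>(m-1)^2$.
\end{corollary}

The two bounds are asymptotically equal when $m=o(n)$, and they are always within a factor of two. Corollary~\ref{c:chromatic} has no analogue for the strong chromatic number of~\cite{KM}, which imposes~\eqref{e:color} for $a=c$ as well. The single traceless matrix $\operatorname{diag}(n-1,-1,\dots,-1)$ already needs $n$ colors in that sense.

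Applying Theorem~\ref{t:main} to the two Hermitian matrices in $T=A_1+iA_2$ gives a normal form for an arbitrary matrix.

\begin{corollary}[Two diagonal blocks]\label{c:blocks}
Every complex $n\times n$ matrix is unitarily similar to a matrix
\[
\begin{pmatrix}D_0&*\\ *&D_1\end{pmatrix},
\]
where $D_0$ and $D_1$ are diagonal, of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$.
\end{corollary}

The zero patterns that unitary similarity can always achieve have been studied by An and \DJ{}okovi\'c~\cite{AD1,AD2}. Earlier examples are Schur's triangular form and Pati's tridiagonal form for $4\times4$ matrices~\cite{Pati}. An and \DJ{}okovi\'c prove that a pattern is achievable if its Euler class on the flag manifold is non-zero. That criterion does not apply to Corollary~\ref{c:blocks} for any $n\geq5$. Indeed, if the blocks have sizes $k_0$ and $k_1$, then the Euler class is, up to sign, a product of two squared Vandermonde determinants in the Chern roots. It is therefore pulled back from a Grassmannian of complex dimension $k_0k_1$. Its degree $k_0(k_0-1)+k_1(k_1-1)$ exceeds that dimension, so it vanishes.

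We deduce Theorem~\ref{t:main} from a more general statement, in which the equations may be nonlinear and may differ from class to class. Let $\Sigma$ be the unit sphere of $\K^n$. Call a continuous map $f\colon\Sigma\times\Sigma\to\K$ a \emph{Hermitian function} if
\[
f(v,u)=\overline{f(u,v)}\quad\text{and}\quad f(u,\lambda v)=\lambda f(u,v)\quad\text{for }\lambda\in\K,\ |\lambda|=1.
\]

\begin{theorem}\label{t:general}
Let $I_0,\dots,I_{r-1}$ be a partition of $N$ into non-empty sets. Let $m_0,\dots,m_{r-1}$ be positive integers such that any two distinct elements of $I_b$ differ by at least $m_b$. For each $b$, let $f_{b,1},\dots,f_{b,m_b}$ be Hermitian functions, and let $Y_b\subseteq\K^n$ be a subspace of dimension at most $\min I_b$. Then there is an orthonormal basis $(v_a)_{a\in N}$ such that, for every $b$:
\begin{enumerate}
\item $f_{b,j}(v_a,v_c)=0$ for $1\leq j\leq m_b$ and all distinct $a,c\in I_b$;
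\item $v_a\perp Y_b$ for all $a\in I_b$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:main} is the case in which the $I_b$ are the non-empty residue classes modulo $m$, with $m_b=m$, $f_{b,j}(u,v)=u^*A_jv$ and $Y_b=0$.

For $\K=\R$ and a single function on a single class, Theorem~\ref{t:general} is Rattray's theorem~\cite{Rattray}, in the form given in~\cite[Theorem~1]{BK}. Blagojevi\'c and Karasev~\cite{BK} extend that theorem to several functions by replacing the basis with a shorter orthonormal frame. In our language they find one color class, whereas Theorem~\ref{t:general} retains the full basis. Their applications carry over as follows.

\begin{corollary}[Odd maps and measures]\label{c:rattray}
Let $\K=\R$.
\begin{enumerate}
\item Given $m$ continuous odd maps $\Sigma\to\Sigma$, there is an orthonormal basis $(v_a)$ such that each map sends each set $\{v_a:a\equiv b\pmod m\}$ to an orthonormal set of the same size.
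\item Given $m$ absolutely continuous probability measures on $\R^n$, each symmetric about the origin, there is an orthonormal basis $(v_a)$ such that $v_a^\perp$ and $v_c^\perp$ cut every measure into four equal parts whenever $a\neq c$ and $a\equiv c\pmod m$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{t:general} to the residue classes. For an odd map $\phi$, use $f(u,v)=\phi(u)^*\phi(v)$. For a measure $\mu$, use
\[
f(u,v)=\int\operatorname{sgn}(u^*x)\operatorname{sgn}(v^*x)\,d\mu(x),
\]
which is continuous by dominated convergence. Opposite quadrants have equal measure by symmetry, so $f(u,v)=0$ makes all four equal.
\end{IEEEproof}

For one measure, the second part is contained in a theorem of Makeev~\cite{Makeev}; see also~\cite{Musin}.

\section{Necessary condition}
\label{sec:necessary}
In this section we prove Theorem~\ref{t:necessary}. The argument is a standard incidence count, in the form used in~\cite{BCT} for orthogonality conditions between subspaces: once the basis is fixed, the conditions on the matrices are linear.

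Let $\Fl$ be the manifold of ordered $n$-tuples $(L_a)_{a\in N}$ of mutually orthogonal lines in $\K^n$. It is the quotient of $O(n)$ or $U(n)$ by the diagonal subgroup, so
\begin{equation}\label{e:dimflag}
\dim_\R\Fl=d\binom n2 .
\end{equation}
Condition~\eqref{e:color} depends only on the lines $L_a=\K v_a$. Let $\mathcal H$ be the real vector space of $m$-tuples of Hermitian $n\times n$ matrices.

\begin{lemma}\label{l:incidence}
Fix a partition of $N$ with class sizes $k_b$, and put $q=\sum_b\binom{k_b}2$. If $mq>\binom n2$, then the tuples having a coloring with this partition form a set of measure zero in $\mathcal H$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal I\subseteq\Fl\times\mathcal H$ be the set of pairs satisfying~\eqref{e:color}. Over a point of $\Fl$, write the matrices in a corresponding orthonormal basis. Then~\eqref{e:color} sets $q$ entries above the diagonal of each matrix to zero. These are $dmq$ independent real linear conditions. Hence $\mathcal I$ is a smooth vector bundle over $\Fl$, and
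\[
\dim\mathcal I=\dim\mathcal H+d\Big(\binom n2-mq\Big)<\dim\mathcal H .
\]
The image of the smooth projection $\mathcal I\to\mathcal H$ therefore has measure zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:necessary}]
There are finitely many partitions of $N$. By Lemma~\ref{l:incidence}, every coloring of a generic tuple satisfies $mq\leq\binom n2$. With at most $r$ classes, the Cauchy--Schwarz inequality gives $2q=\sum_bk_b^2-n\geq n^2/r-n$. Thus $m(n-r)\leq r(n-1)$, which is the stated bound. Finally, $mn/(n+m-1)>m-1$ is equivalent to $n>(m-1)^2$.
\end{IEEEproof}

\section{Sufficient condition}
\label{sec:sufficient}
In this section we prove Theorem~\ref{t:general}. We keep its notation and put $k_b=|I_b|$. We first express the conclusion as the vanishing of a section, then reduce a characteristic number to a sum over fixed points, and finally evaluate the sum.

All cohomology has coefficients in $\F_2$. We write $w_i(V)$ for the Stiefel--Whitney classes of a real vector bundle $V$, and $e(V)$ for the top one, the mod $2$ Euler class. The class $e$ is multiplicative on direct sums, and it is zero if $V$ has a continuous section without zeros~\cite{MS}.

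\subsection{Partly unordered frames}
The group of permutations of $N$ preserving each $I_b$ acts freely on $\Fl$ by relabeling the lines. Let $X$ be the quotient. A point of $X$ is a tuple $(\Lambda_0,\dots,\Lambda_{r-1})$, where $\Lambda_b$ is an unordered set of $k_b$ lines and all $n$ lines are mutually orthogonal. By~\eqref{e:dimflag}, $X$ is a closed manifold of dimension $d\binom n2$. For $r=1$ and $\K=\R$, this is the space used to prove Rattray's theorem in~\cite{BK}.

For each $b$ there are two real vector bundles on $X$:
\begin{itemize}
\item $E_b$, whose fiber is the sum of the lines in $\Lambda_b$. It has real rank $dk_b$.
\item $Z_b$, whose fiber consists of the Hermitian operators $H$ on the fiber of $E_b$ such that $v^*Hv=0$ whenever $v$ lies on a line of $\Lambda_b$. It has real rank $d\binom{k_b}2$.
\end{itemize}
A vector $y\in\K^n$ defines a section of $E_b$ by orthogonal projection. This section vanishes exactly where all lines of $\Lambda_b$ are orthogonal to $y$.

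A Hermitian function $f$ defines a continuous section of $Z_b$. Choose unit vectors $v_a$, $a\in I_b$, spanning the lines of $\Lambda_b$, and put
\begin{equation}\label{e:section}
s_{b,f}=\sum_{a,c\in I_b,\ a\neq c}f(v_a,v_c)\,v_av_c^* .
\end{equation}
This operator is Hermitian, and it does not depend on the labeling. If $v_a$ and $v_c$ are multiplied by unit scalars $\lambda$ and $\lambda'$, then $f(v_a,v_c)$ is multiplied by $\overline\lambda\lambda'$ and $v_av_c^*$ by its inverse. So~\eqref{e:section} is well defined on $X$. It vanishes exactly where $f(v_a,v_c)=0$ for all distinct $a,c\in I_b$.

The data of Theorem~\ref{t:general} therefore define a continuous section of
\begin{equation}\label{e:bundle}
V=\bigoplus_b\Big(Z_b^{\oplus m_b}\oplus E_b^{\oplus\min I_b}\Big),
\end{equation}
where we use a list of $\min I_b$ vectors spanning $Y_b$. Any zero of this section gives the required basis. It is enough to prove that $e(V)\neq0$.

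To do so, we multiply $e(V)$ by further classes until we reach the top degree. Write the elements of $I_b$ as $\mu_{b,1}>\dots>\mu_{b,k_b}$, and set
\begin{equation}\label{e:gaps}
g_{b,i}=\mu_{b,i}-\mu_{b,i+1}-m_b\quad(1\leq i<k_b),\qquad g_{b,k_b}=\mu_{b,k_b}.
\end{equation}
These integers are non-negative by the hypothesis on $I_b$. Define
\begin{equation}\label{e:alpha}
\alpha=\prod_b\Big(e(Z_b)^{m_b}\prod_{i=1}^{k_b}w_{di}(E_b)^{g_{b,i}}\Big).
\end{equation}
Since $w_{dk_b}(E_b)=e(E_b)$ and $g_{b,k_b}=\min I_b$, the class $\alpha$ is a multiple of $e(V)$. Telescoping~\eqref{e:gaps} gives
\begin{equation}\label{e:telescope}
\mu_{b,j}=m_b(k_b-j)+\sum_{i\geq j}g_{b,i}.
\end{equation}
Summing over $j$ shows that the $b$th factor in~\eqref{e:alpha} has degree $d\sum_{a\in I_b}a$. Hence $\alpha$ has degree $d\binom n2=\dim X$. We will show that $\langle\alpha,[X]\rangle=1$.

\subsection{Reduction to fixed points}
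Let $G=\{\pm1\}^N$ be the group of diagonal sign matrices. It acts smoothly on $X$, and $E_b$ and $Z_b$ are $G$-equivariant bundles. Let $\varepsilon_a$ be the character of $G$ given by the $a$th sign. Then
\[
H_G^*(\mathrm{pt})=\F_2[t_0,\dots,t_{n-1}],
\]
where $t_a$ is the equivariant Euler class of $\varepsilon_a$. The character $\varepsilon_a\varepsilon_c$ has Euler class $t_a+t_c$. We write $e_G$ for equivariant Euler classes.

We use the following fixed point formula, which goes back to tom Dieck~\cite{tD} and Kosniowski and Stong~\cite{KS}. See~\cite{AP} for equivariant cohomology and localization.

\begin{theorem}[Localization modulo $2$]\label{t:localization}
Let $G=\{\pm1\}^N$ act smoothly on a closed manifold $X$. Let $\alpha\in H^{\dim X}(X)$ be the image of a class $\widetilde\alpha\in H_G^{\dim X}(X)$. For each component $C$ of the fixed set, with normal bundle $\nu_C$, the class $e_G(\nu_C)$ is invertible in $H^*(C)\otimes\F_2(t_0,\dots,t_{n-1})$, and
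\[
\langle\alpha,[X]\rangle=\sum_C\Big\langle\frac{\widetilde\alpha|_C}{e_G(\nu_C)},[C]\Big\rangle
\]
in $\F_2(t_0,\dots,t_{n-1})$.
\end{theorem}

In our case the sum can be written with symmetric polynomials. For a list of variables $z=(z_1,\dots,z_k)$, let $\sigma_i(z)$ be the $i$th elementary symmetric polynomial, and let
\[
\Delta(z)=\prod_{i<j}(z_i+z_j)
\]
be the Vandermonde determinant over $\F_2$. Define a symmetric polynomial over $\F_2$ in $k_b$ variables by
\begin{equation}\label{e:P}
P_b=\Delta^{m_b}\prod_{i=1}^{k_b}\sigma_i^{\,g_{b,i}}.
\end{equation}
For variables $x=(x_a)_{a\in N}$ and $J\subseteq N$, write $x_J=(x_a)_{a\in J}$.

\begin{lemma}\label{l:sum}
In $\F_2[x_0,\dots,x_{n-1}]$ we have
\begin{equation}\label{e:sum}
\langle\alpha,[X]\rangle\,\Delta(x)=\sum_{(J_0,\dots,J_{r-1})}\ \prod_bP_b(x_{J_b}),
\end{equation}
where the sum runs over the ordered partitions of $N$ with $|J_b|=k_b$ for all $b$.
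\end{lemma}

\begin{IEEEproof}
Define $\widetilde\alpha$ by~\eqref{e:alpha}, using equivariant Stiefel--Whitney classes. Put $x_a=t_a^d$. These elements are algebraically independent. Since $d\in\{1,2\}$, we have $(t_a+t_c)^d=x_a+x_c$ and $(1+t_a)^d=1+x_a$.

Each ordered partition $J=(J_b)$ in the sum gives a fixed point $p_J\in X$, at which $\Lambda_b$ consists of the coordinate axes indexed by $J_b$. We first compute its contribution. The covering $\Fl\to X$ is equivariant, and the points above $p_J$ are also fixed. So the tangent space at $p_J$ is the space of skew-Hermitian matrices with zero diagonal, on which $G$ acts by conjugation. Each pair $a<c$ contributes $d$ copies of the non-trivial character $\varepsilon_a\varepsilon_c$. Thus $p_J$ is an isolated fixed point, and
\[
e_G(\nu_{p_J})=\prod_{a<c}(t_a+t_c)^d=\Delta(x).
\]
The fiber of $Z_b$ at $p_J$ consists of the Hermitian matrices with zero diagonal supported on $J_b\times J_b$. In the same way, its Euler class is $\Delta(x_{J_b})$. The fiber of $E_b$ is the sum of $d$ copies of $\varepsilon_a$ for each $a\in J_b$. Its total Stiefel--Whitney class is $\prod_{a\in J_b}(1+x_a)$, so $w_{di}(E_b)$ restricts to $\sigma_i(x_{J_b})$. The contribution of $p_J$ is therefore
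\[
\frac{1}{\Delta(x)}\prod_bP_b(x_{J_b}).
\]

There may be other fixed points, because $G$ can permute the lines within a set $\Lambda_b$. We claim that they contribute nothing. Let $D=\operatorname{diag}(0,1,\dots,n-1)$ and $f(u,v)=u^*Dv$. Since $D$ commutes with $G$, the section $s=(s_{b,f})_b$ of $\bigoplus_bZ_b$ is equivariant.

Suppose that $s$ vanishes at a fixed point $(\Lambda_b)_b$. The fiber of $E_b$ there is a $G$-invariant subspace of $\K^n$. The characters $\varepsilon_a$ are distinct, so this fiber is a coordinate subspace, and it is invariant under $D$. The equation $s_{b,f}=0$ now says that the lines of $\Lambda_b$ are eigenlines of $D$. Since $D$ has distinct eigenvalues, they are coordinate axes. Hence the point is one of the $p_J$.

Let $C$ be any other component of the fixed set. It contains none of the points $p_J$, because these are isolated. So $s$ is an equivariant section without zeros over $C$, and $\prod_be_G(Z_b)$ restricts to zero on $C$. As every $m_b$ is positive, $\widetilde\alpha$ is a multiple of this product, and $\widetilde\alpha|_C=0$. This proves the claim. Theorem~\ref{t:localization}, multiplied by $\Delta(x)$, now gives~\eqref{e:sum}.
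\end{IEEEproof}

\subsection{Evaluating the sum}
The polynomials $P_b$ can have many terms, but we need only those whose exponent vectors are longest. The following is a form of the familiar triangularity of products of symmetric polynomials. For powers of the Vandermonde determinant it is known as the squeezing property of Laughlin states; see~\cite{BH}.

\begin{lemma}\label{l:squeeze}
If $z_1^{\gamma_1}\cdots z_{k_b}^{\gamma_{k_b}}$ has non-zero coefficient in $P_b$, then
\[
\sum_i\gamma_i^2\leq\sum_{a\in I_b}a^2 .
\]
Equality implies that $(\gamma_i)$ lists the elements of $I_b$ in some order. Every monomial of this last kind has coefficient $1$.
\end{lemma}

The proof is in the appendix. We can now finish the argument.

\begin{IEEEproof}[Proof of Theorem~\ref{t:general}]
We compare the coefficients of $\prod_{a\in N}x_a^{\,a}$ on the two sides of~\eqref{e:sum}. This monomial has coefficient $1$ in $\Delta(x)$, so its coefficient on the left is $\langle\alpha,[X]\rangle$.

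On the right, the factors of the summand for $(J_b)$ involve disjoint sets of variables. This summand contributes the product, over $b$, of the coefficients of $\prod_{a\in J_b}x_a^{\,a}$ in $P_b(x_{J_b})$. If the product is non-zero, then Lemma~\ref{l:squeeze} gives
\[
\sum_{a\in J_b}a^2\leq\sum_{a\in I_b}a^2\qquad\text{for every }b.
\]
Both $(J_b)$ and $(I_b)$ are partitions of $N$, so the two sides have the same total over $b$. All the inequalities are therefore equalities, and the lemma gives $J_b=I_b$ for every $b$. By the lemma again, this one summand contributes $1$.

Thus $\langle\alpha,[X]\rangle=1$. Since $\alpha$ is a multiple of $e(V)$, we have $e(V)\neq0$. Every continuous section of $V$ has a zero, and the theorem follows.
\end{IEEEproof}

\begin{example}
Take $n=4$ and $m_0=m_1=2$, with $I_0=\{0,2\}$ and $I_1=\{1,3\}$. Then $P_0=z_1^2+z_2^2$ and $P_1=z_1^3z_2+z_1z_2^3$. The right side of~\eqref{e:sum} has six summands with four monomials each. Together they contain each of the $24$ arrangements of the exponents $0,1,2,3$ exactly once, so their sum is $\Delta(x)$.
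\end{example}

\section{Counting solutions}
\label{sec:counting}
For $n\geq m\geq2$, the equations of Theorem~\ref{t:main} are fewer than the unknowns. The orthogonality conditions in Theorem~\ref{t:general} take up exactly the remaining freedom. We regard two solutions as the same if they differ by multiplying vectors by unit scalars and permuting them within classes, that is, if they define the same point of $X$.

\begin{proposition}\label{p:odd}
Let $n\geq m$. For generic Hermitian matrices $A_1,\dots,A_m$ and generic vectors $y_{b,i}\in\K^n$, where $1\leq i\leq b<m$, consider the bases in Theorem~\ref{t:main} that also satisfy
\[
v_a\perp y_{b,1},\dots,y_{b,b}\qquad\text{whenever }a\equiv b\pmod m .
\]
The number of such solutions is finite and odd.
\end{proposition}

\begin{IEEEproof}
For the residue classes modulo $m$, formula~\eqref{e:gaps} gives $g_{b,i}=0$ for $i<k_b$ and $g_{b,k_b}=b$. Hence $\alpha=e(V)$, and the rank of $V$ equals $\dim X$. The solutions are the zeros of a smooth section of $V$ that depends linearly on the data $(A_j,y_{b,i})$.

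At each point of $X$, the map from the data to the fiber of $V$ is onto, since the diagonal blocks of the $A_j$ and the projections of the $y_{b,i}$ can be prescribed independently. By parametric transversality, the section is transverse to the zero section for almost all data. Its zeros are then finite in number, and their parity is $\langle e(V),[X]\rangle=1$.
\end{IEEEproof}

For $m=1$ the unique solution is the set of eigenlines. For larger $m$ the argument gives only the parity of the count.

\section{Conclusion}
\label{sec:conclusion}
The least number of colors that works for all $m$-tuples of Hermitian matrices is $m$, over both $\R$ and $\C$, and generic tuples need this many once $n>(m-1)^2$. Two questions remain. For a fixed size $n\leq(m-1)^2$, our upper and lower bounds need not coincide, and we do not determine the exact value in general. Also, the proof is not constructive. We do not know whether the basis in Theorem~\ref{t:main} can be approximated in polynomial time, even for the two blocks of Corollary~\ref{c:blocks}.

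\appendix[Proof of Lemma~\ref{l:squeeze}]
Drop the index $b$. Let $\mu=(\mu_1,\dots,\mu_k)$ list the elements of $I$ in decreasing order. Put $\delta=(k-1,k-2,\dots,0)$, and let $\omega_i=(1,\dots,1,0,\dots,0)$ have $i$ ones. Over $\F_2$, the Vandermonde determinant $\Delta$ is the sum of the monomials $z^\eta$ over all rearrangements $\eta$ of $\delta$. Likewise, $\sigma_i$ is the sum of $z^\eta$ over the distinct rearrangements of $\omega_i$.

Let $\eta^{(1)},\dots,\eta^{(s)}$ be the list consisting of $m$ copies of $\delta$, followed by $g_i$ copies of $\omega_i$ for each $i$. All these vectors are non-increasing, and $\eta^{(1)}=\delta$ because $m\geq1$. By~\eqref{e:telescope}, their sum is $\mu$.

A term in the expansion of~\eqref{e:P} is a choice of a rearrangement $\gamma^{(l)}$ of each $\eta^{(l)}$. Its exponent vector is $\gamma=\sum_l\gamma^{(l)}$. The rearrangement inequality gives
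\begin{equation}\label{e:rearrange}
|\gamma|^2=\sum_{l,l'}\langle\gamma^{(l)},\gamma^{(l')}\rangle\leq\sum_{l,l'}\langle\eta^{(l)},\eta^{(l')}\rangle=|\mu|^2,
\end{equation}
with the inequality holding term by term. This is the first assertion.

Suppose that equality holds in~\eqref{e:rearrange}. Write $\gamma^{(1)}=\pi\delta$, where $\pi$ is a permutation of the coordinates. For every $l$ we then have
\[
\langle\delta,\pi^{-1}\gamma^{(l)}\rangle=\langle\delta,\eta^{(l)}\rangle .
\]
Since $\delta$ is strictly decreasing, exchanging two entries of $\pi^{-1}\gamma^{(l)}$ that are in increasing order would strictly increase the left side, contradicting the rearrangement inequality. So $\pi^{-1}\gamma^{(l)}$ is non-increasing, and it equals $\eta^{(l)}$. Hence $\gamma^{(l)}=\pi\eta^{(l)}$ for all $l$, and $\gamma=\pi\mu$. This is the second assertion.

Finally, the entries of $\mu$ are distinct, so $\pi$ is determined by $\pi\mu$. Each rearrangement of $\mu$ thus arises from exactly one term of the expansion, and its coefficient is $1$.

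\begin{thebibliography}{99}

\bibitem{DSW}
R.~Duan, S.~Severini, and A.~Winter, ``Zero-error communication via quantum channels, noncommutative graphs, and a quantum Lov\'asz number,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~1164--1174, 2013.

\bibitem{KM}
S.-J. Kim and A.~Mehta, ``Chromatic numbers and a Lov\'asz type inequality for non-commutative graphs,'' arXiv:1709.05595.

\bibitem{CW}
A.~Chirvasitu and M.~Wasilewski, ``Random quantum graphs,'' arXiv:2011.14149.

\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi, ``Proof of a conjecture of P.~Erd\H{o}s,'' in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, pp.~601--623.

\bibitem{KLV}
E.~Knill, R.~Laflamme, and L.~Viola, ``Theory of quantum error correction for general noise,'' \emph{Phys. Rev. Lett.}, vol.~84, pp.~2525--2528, 2000.

\bibitem{BK}
P.~V.~M. Blagojevi\'c and R.~Karasev, ``Extensions of theorems of Rattray and Makeev,'' arXiv:1011.0869.

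\bibitem{AD1}
J.~An and D.~\v{Z}. \DJ{}okovi\'c, ``Universal subspaces for compact Lie groups,'' \emph{J. Reine Angew. Math.}, vol.~647, pp.~151--173, 2010.

\bibitem{AD2}
J.~An and D.~\v{Z}. \DJ{}okovi\'c, ``Zero patterns and unitary similarity,'' \emph{J. Algebra}, vol.~324, pp.~51--80, 2010.

\bibitem{Pati}
V.~Pati, ``Unitary tridiagonalization in $M(4,\C)$,'' \emph{Proc. Indian Acad. Sci. Math. Sci.}, vol.~111, pp.~381--397, 2001.

\bibitem{Rattray}
B.~A. Rattray, ``An antipodal-point, orthogonal-point theorem,'' \emph{Ann. of Math.}, vol.~60, pp.~502--512, 1954.

\bibitem{Makeev}
V.~V. Makeev, ``Equipartition of a continuous mass distribution,'' \emph{J. Math. Sci.}, vol.~140, pp.~551--557, 2007.

\bibitem{Musin}
O.~R. Musin, ``Borsuk--Ulam type theorem for the orthogonal group and orthogonal four-partitions,'' arXiv:2609.09688.

\bibitem{BCT}
G.~Bresler, D.~Cartwright, and D.~Tse, ``Feasibility of interference alignment for the MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~5573--5586, 2014.

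\bibitem{MS}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic Classes}. Princeton University Press, 1974.

\bibitem{tD}
T.~tom Dieck, ``Characteristic numbers of $G$-manifolds.~I,'' \emph{Invent. Math.}, vol.~13, pp.~213--224, 1971.

\bibitem{KS}
C.~Kosniowski and R.~E. Stong, ``$(\mathbb Z_2)^k$-actions and characteristic numbers,'' \emph{Indiana Univ. Math. J.}, vol.~28, pp.~725--743, 1979.

\bibitem{AP}
C.~Allday and V.~Puppe, \emph{Cohomological Methods in Transformation Groups}. Cambridge University Press, 1993.

\bibitem{BH}
B.~A. Bernevig and F.~D.~M. Haldane, ``Model fractional quantum Hall states and Jack polynomials,'' \emph{Phys. Rev. Lett.}, vol.~100, 246802, 2008.

\end{thebibliography}

\end{document}
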